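\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hol}{\mathcal H}
\newcommand{\Col}{\mathcal C}
\newcommand{\M}{\mathcal M_{-1}}
\newcommand{\ii}{\mathrm i}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dist}{dist}

\title[Differentials dual to Fenchel--Nielsen coordinates]
{A short proof of the estimates for quadratic differentials
dual to Fenchel--Nielsen coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
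Gro{\ss}e and Rupflin proved uniform estimates for the holomorphic quadratic
differentials that represent the Fenchel--Nielsen coordinate vector fields.
We deduce these estimates by linear algebra from a single estimate for the
differential of a twist angle, which we obtain from a linear ordinary
differential equation along two seams. The proof needs no compactness argument,
no construction of deformations of pairs of pants, and no earlier estimates for
gradients of lengths.
\end{abstract}
\maketitle

\section{Introduction and results}

Fix a closed, connected, oriented surface $M$ of genus $\gamma\ge2$, set
$n=3(\gamma-1)$, and write $\M$ for the space of hyperbolic metrics on $M$.
For $g\in\M$, the holomorphic quadratic differentials form a complex vector
space $\Hol=\Hol(M,g)$ of dimension $n$. Their real parts make up the
$L^2$-orthogonal complement of the Lie derivatives $L_Xg$ in $T_g\M$, so that
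$\Rea\Hol$ is the tangent space of Teichm\"uller space, see \cite{Tromba}.

Let $\mathcal E=\{\sigma^1,\dots,\sigma^n\}$ be disjoint simple closed geodesics
that cut $(M,g)$ into pairs of pants, and let $(\ell_j,\psi_j)$ be the associated
Fenchel--Nielsen coordinates. The twists $\psi_j$ are angles: a full Dehn twist
adds $2\pi$. The coordinate vector fields correspond to the elements
$\Lambda^j,\Psi^j\in\Hol$ with
\[
d\ell_k(\Rea\Lambda^j)=d\psi_k(\Rea\Psi^j)=\delta_{jk},\qquad
d\psi_k(\Rea\Lambda^j)=d\ell_k(\Rea\Psi^j)=0 .
\]
One needs to control them in order to differentiate geometric quantities, for
instance eigenvalues \cite{GR-eigen}, with respect to these coordinates.
Gro{\ss}e and Rupflin \cite{GR} describe them through the complex differentials
$\partial\ell_k(\Phi)=\frac12\big(d\ell_k(\Rea\Phi)-\ii\,d\ell_k(\Rea(\ii\Phi))\big)$
and the bases of $\Hol$ given by
\[
\partial\ell_k(\Theta^j)=\delta_{jk},\qquad
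\Omega^j=-\Theta^j/\norm{\Theta^j}_{L^2}.
\]
That such bases exist is due to Wolpert \cite[Theorem~3.7]{W82}, and will also
come out of our proof.

Throughout the paper, $\eta\in(0,\arsinh 1)$ and $\bar L<\infty$ are numbers such
that
\begin{equation}\label{ass}
\text{every simple closed geodesic of length $\le2\eta$ belongs to $\mathcal E$,
\quad and\quad $\ell_j\le\bar L$ for all $j$.}
\end{equation}
All constants $C,c,\varepsilon_1>0$, and those implicit in $O(\cdot)$, depend only
on $\gamma$, $\eta$ and $\bar L$. We denote by $\Col_j$ the open collar of
$\sigma^j$, with the coordinate $z=s+\ii\theta$ of Lemma~\ref{lem:collar}, and by
$b_0^j(\Phi)\,dz^2$ the \emph{principal part} of $\Phi\in\Hol$ on $\Col_j$, that
is, its zeroth Fourier mode in $\theta$.

Our aim is to give a short proof of the following three results, which are
Proposition~1.1 and Theorems~1.2 and~1.3 of \cite{GR}.

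\begin{prop}[Gro{\ss}e--Rupflin]\label{prop:Om}
For all $j$ and all $k\ne j$,
\begin{gather}
\norm{\Omega^j}_{L^\infty(M\setminus\Col_j)}
+\norm{\Omega^j-b_0^j(\Omega^j)dz^2}_{L^\infty(\Col_j)}\le C\ell_j^{3/2},
\label{Om1}\\
\max(\varepsilon_1,\,1-C\ell_j^3)\le b_0^j(\Omega^j)\norm{dz^2}_{L^2(\Col_j)}\le1,
\label{Om2}\\
|\langle\Omega^j,\Omega^k\rangle_{L^2}|\le C\ell_j^{3/2}\ell_k^{3/2}.
\label{Om3}
\end{gather}
\end{prop}

\begin{thm}[Gro{\ss}e--Rupflin]\label{thm:La}
There are real numbers $c_k^j$ such that
\[
\Lambda^j=\tfrac12\Theta^j+\ii\sum_kc_k^j\Omega^k,\qquad
|c_k^j|\le C\ell_j\ell_k^{3/2}.
\]
Moreover $\norm{\Lambda^j-\frac12\Theta^j}_{L^\infty(M)}\le C\ell_j$.
\end{thm}

\begin{thm}[Gro{\ss}e--Rupflin]\label{thm:Psi}
There are $a_j>0$ and real numbers $\tilde c_k^j$ such that
\[
\frac{\Psi^j}{\norm{\Psi^j}_{L^2}}=-\ii a_j\Omega^j+\ii\sum_{k\ne j}\tilde c_k^j\Omega^k,
\qquad |1-a_j|\le C\ell_j^3,\qquad|\tilde c_k^j|\le C\ell_j^{3/2}\ell_k^{3/2}.
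\]
Moreover
\[
\Big\lVert\frac{\Psi^j}{\norm{\Psi^j}_{L^2}}+\ii\Omega^j\Big\rVert_{L^\infty(M)}
\le C\ell_j^{3/2},\qquad
\Big|\norm{\Psi^j}_{L^2}-8\pi\norm{dz^2}_{L^2(\Col_j)}^{-1}\Big|\le C\ell_j^{9/2}.
\]
\end{thm}

The proof in \cite{GR} has three main inputs: the estimates of Rupflin and Topping
\cite{RT} for short geodesics, a Deligne--Mumford compactness argument based on
\cite{RTZ} for the remaining geodesics, and the construction of a deformation of
right-angled hexagons that changes one length and no twist. We replace all three
by one statement. Rather than construct a deformation that preserves the twists,
we measure how much a given deformation twists. Put
\[
M_0=M\setminus\textstyle\bigcup_j\Col_j,\qquad
\norm{\Phi}_*=\norm{\Phi}_{L^\infty(M_0)}.
\]

\begin{prop}\label{prop:twist}
For every $\Phi\in\Hol$ and every $j$,
\[
\Big|\,d\psi_j(\Rea\Phi)+\frac{4\pi^4}{\ell_j^3}\Ima b_0^j(\Phi)\Big|\le C\norm{\Phi}_* .
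\]
\end{prop}

This is a counterpart for twists of the classical formula \eqref{eq:dl} for
lengths. Applied to real combinations of the $\Psi^j$, it controls their Gram
matrix and its inverse, which gives Proposition~\ref{prop:Om} and
Theorem~\ref{thm:Psi}. Applied to $\Theta^j$, it gives Theorem~\ref{thm:La}.

Several ingredients come from earlier work. The differential equation in
Lemma~\ref{lem:ode} is Wolf's \cite[Section~4]{Wolf}, who used it to compute the
Hessian of length. Formula \eqref{eq:Psi} is Wolpert's twist--length duality
\cite[Theorem~2.10]{W82}, which we derive as in \cite{AS,GR}.
Lemma~\ref{lem:basic} is standard, compare \cite[Proposition~7]{W12}. The bounds on
the Gram matrix in Lemma~\ref{lem:gram} were obtained by Wolpert with other
methods, see \cite[Lemma~3.12]{W08} and
\cite[Theorem~8, Corollaries~9 and~11]{W12}, and the possibility of proving
Proposition~\ref{prop:Om} by inverting this matrix is pointed out in
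\cite[Remark~2.5]{GR}. Our contribution is the direct proof of
Proposition~\ref{prop:twist} and the observation that it implies everything else.
We prove all the ingredients just listed, and quote only the collar lemma and the
basic facts about Fenchel--Nielsen coordinates and $T_g\M$.

\section{Proofs of the results}

After the preliminaries we prove Proposition~\ref{prop:twist} in
Section~\ref{sec:twist}. Proposition~\ref{prop:Om}, Theorem~\ref{thm:Psi} and
Theorem~\ref{thm:La} then follow, in this order, in
Sections~\ref{sec:Om}--\ref{sec:La}.

\subsection{Preliminaries: Collars, lengths and twists}

Where $g=\rho^2|dz|^2$ we use the normalisation $|dz^2|=2\rho^{-2}$. We write
$\langle\cdot,\cdot\rangle$ and $\norm{\cdot}$ for the Hermitian $L^2$ product and
norm, the product being linear in its first argument, and $P$ for the orthogonal
projection of quadratic differentials onto $\Hol$. Set
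\[
\nu_j=\norm{dz^2}_{L^2(\Col_j)}^{-1},\qquad
e_j=\nu_j\mathbf 1_{\Col_j}dz^2,\qquad E^j=Pe_j .
\]
By \eqref{A3}, $c\ell_j^{3/2}\le\nu_j\le C\ell_j^{3/2}\le C$. The $e_j$ are
orthonormal, and integration in $\theta$ gives
\begin{equation}\label{eq:b0}
b_0^j(\Phi)=\nu_j\langle\Phi,e_j\rangle=\nu_j\langle\Phi,E^j\rangle
\qquad\text{for }\Phi\in\Hol .
\end{equation}

\begin{lemma}\label{lem:basic}
For every $\Phi\in\Hol$ and every $j$,
\begin{gather}
|b_0^j(\Phi)|\le C\norm\Phi_*,\qquad
|\Phi-b_0^j(\Phi)dz^2|\le C\rho^2\norm\Phi_*\quad\text{on }\Col_j,\label{eq:decay}\\
\norm\Phi_*\le C\norm\Phi,\qquad
\norm\Phi_*\le C(\norm{\Phi-e_j}+\nu_j).\label{eq:mean}
\end{gather}
\end{lemma}

\begin{proof}
Write $\Phi=\phi\,dz^2$ with $\phi=\sum_qb_qe^{qz}$ on
$\Col_j=(-X,X)\times S^1$. By \eqref{A2} we have $|\phi|\le C\norm\Phi_*$ at
$s=\pm X$. Hence $|b_q|\le Ce^{-|q|X}\norm\Phi_*$, and
\[
|\phi-b_0|\le Ce^{-(X-|s|)}\norm\Phi_* ,
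\]
by summing the series if $X-|s|\ge1$ and by the maximum principle otherwise.
The function $1/\rho$ is $1$-Lipschitz in $s$, so $1/\rho\le\pi+X-|s|$ and thus
$e^{-(X-|s|)}\le C\rho^4$. This proves \eqref{eq:decay}.

For $p\in M_0$ the ball $B$ of radius $\eta$ about $p$ is an embedded disc, by
\eqref{ass} and Lemma~\ref{lem:collar}. The mean value inequality gives
$|\Phi(p)|\le C\norm\Phi_{L^2(B)}$. On $B\cap\Col_j$ we have
$\rho\ge e^{-\eta}\rho(X)\ge c$ by \eqref{A1} and \eqref{A2}, so
$|e_j|\le C\nu_j$ on $B$. This proves \eqref{eq:mean}.
\end{proof}

Let $T=\rho^{-1}\partial_\theta$ be the unit tangent of $\sigma^j$. The first
variation of length gives
\begin{equation}\label{eq:dl}
d\ell_j(\Rea\Phi)=\frac12\int_{\sigma^j}\Rea\Phi(T,T)
=-\frac{2\pi^2}{\ell_j}\Rea b_0^j(\Phi),
\qquad\text{so}\qquad
\partial\ell_j(\Phi)=-\frac{\pi^2}{\ell_j}b_0^j(\Phi).
\end{equation}

The three \emph{seams} of a pair of pants are the shortest geodesics between its
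boundary components, which they meet orthogonally. They form the fixed point set
of a reflection, which preserves each of the three half-collars and fixes exactly
two segments $\{\theta=\mathrm{const}\}$ in it. A seam therefore runs through one
half-collar along such a segment, then through $M_0$, and then through a second
half-collar along such a segment.

Choose seams $\Gamma^\pm$ that leave $\sigma^j$ at points $p^\pm$ in the
directions $\pm\partial_s$, and let $\tau_j\in[0,\ell_j)$ be the length of the arc
of $\sigma^j$ from $p^-$ to $p^+$ in the direction $T$. We extend $\tau_j$
continuously to nearby metrics as a signed length. By definition, and up to an
additive constant,
\begin{equation}\label{eq:defpsi}
\psi_j=2\pi\tau_j/\ell_j .
\end{equation}

Finally let $\xi(s)$ be a smooth function equal to $\pm\frac12$ near $s=\pm X$.
Pulling back the metric on $\Col_j$ by $(s,\theta)\mapsto(s,\theta+t\xi(s))$ adds
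$t$ to $\psi_j$ and fixes the other coordinates. The velocity of this deformation
is $\Rea K$, where $K=-\ii\xi'\rho^2dz^2$ on $\Col_j$ and $K=0$ elsewhere. Lie
derivatives do not change the coordinates, so $\Psi^j=PK$. For $\Phi\in\Hol$ we
have $\langle\Phi,K\rangle=4\ii\iint\phi\,\xi'\,ds\,d\theta=8\pi\ii\,b_0^j(\Phi)$,
and comparison with \eqref{eq:b0} yields
\begin{equation}\label{eq:Psi}
\Psi^j=-8\pi\ii\,\nu_jE^j .
\end{equation}

\subsection{Proof of Proposition \ref{prop:twist} on the variation of the twists}
\label{sec:twist}

Fix $\Phi\in\Hol$ and a smooth curve $g_t$ in $\M$ with $g_0=g$ and initial
velocity $h=\Rea\Phi$. Dots denote $t$-derivatives at $t=0$. Let $\alpha_t$ be a
smooth family of $g_t$-geodesics such that $\alpha_0$ has unit speed. Let $(T,N)$
be the positive orthonormal frame along $\alpha_0$ with $T=\alpha_0'$, and define
functions along $\alpha_0$ by
\[
u=g(\dot\alpha,N),\qquad f=\tfrac12h(T,N),\qquad v=u'+f .
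\]
Thus $u$ is the normal velocity of the geodesic, and $v$ measures how fast it
turns. Reversing the direction of the geodesics changes neither $f$ nor $v$.

\begin{lemma}\label{lem:ode}
We have $v'=u$ and $v''-v=-f$. If two such families meet $g_t$-orthogonally at a
point that depends smoothly on $t$, then their functions $v$ agree at that point.
\end{lemma}

\begin{proof}
Differentiate the geodesic equation in $t$ and take the normal component. As the
curvature is $-1$, this gives
\[
u''-u+(\nabla_Th)(T,N)-\tfrac12(\nabla_Nh)(T,T)=0,
\]
the last two terms being the variation of the Christoffel symbols. Since $\Phi$ is
holomorphic, $\nabla h$ is totally symmetric, so these two terms add up to
$\frac12(\nabla_Th)(T,N)=f'$. Hence $v'=u$ and $v''=u'=v-f$.

For the second claim, parametrise both families $\alpha_t,\tilde\alpha_t$ so that
they meet at parameter $0$, with $\tilde T=N$ there. Then $\tilde N=-T$ and
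$\tilde f=-f$. Differentiating $g_t(\alpha_t'(0),\tilde\alpha_t'(0))=0$ gives
$0=h(T,N)+u'-\tilde u'=v-\tilde v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twist}]
By linearity we may assume that $\norm\Phi_*\le1$. We apply Lemma~\ref{lem:ode} to
the geodesics of $\mathcal E$ and to the seams, all of which vary smoothly with
$t$. For each $m$ put
\[
A_m=2\pi^2\ell_m^{-2}\Ima b_0^m(\Phi),
\]
so that $|A_m|\le C\ell_m^{-2}$ by \eqref{eq:decay}. Since
$\Rea(b\,dz^2)(\partial_s,\partial_\theta)=-\Ima b$, it follows from
\eqref{eq:decay} and \eqref{A1} that
\begin{equation}\label{eq:f}
f=\begin{cases}
A_m+O(\ell_m^2)&\text{along }\sigma^m,\\
-A_m\sech^2r+O(\ell_m^2e^{2r})&\text{along a seam in $\Col_m$, at distance $r$
from $\sigma^m$.}
\end{cases}
\end{equation}

\emph{Step 1: the closed geodesics.} Along $\sigma^m$ the function $v-A_m$ is
periodic and satisfies $(v-A_m)''-(v-A_m)=O(\ell_m^2)$. By the maximum principle,
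\begin{equation}\label{eq:closed}
v=A_m+O(\ell_m^2)\qquad\text{along }\sigma^m .
\end{equation}

\emph{Step 2: the seams.} Consider a seam, parametrised by arclength $r\in[0,D]$,
that runs from $\sigma^j$ to $\sigma^m$, where $m=j$ is allowed. We claim that
\begin{equation}\label{eq:foot}
u(0)=-\tfrac\pi2A_j+O(\ell_j).
\end{equation}
Let $w_j,w_m$ be the half-widths of the two collars. Then $D\ge w_j+w_m$, so
$e^{-D}\le C\ell_j\ell_m$ by \eqref{A2}. To remove the principal parts we use the
function $V(r)=1-\sinh r\int_r^\infty\sech x\,dx$, which satisfies
\[
V''-V=\sech^2r,\qquad V(0)=1,\qquad V'(0)=-\tfrac\pi2,\qquad
|V|+|V'|\le Ce^{-2r}\quad(r\ge0).
\]
Set $y(r)=v(r)-A_jV(r)-A_mV(D-r)$. Then
\[
y''-y=-F,\qquad\text{where}\quad F=f+A_j\sech^2r+A_m\sech^2(D-r).
\]
The function $V(D-r)$ and its derivative, as well as $\sech^2(D-r)$, are
$O(\ell_j^2\ell_m^2e^{2r})$. By Lemma~\ref{lem:ode}, $v(0)$ and $v(D)$ are given
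by \eqref{eq:closed}. With \eqref{eq:f} we obtain
\[
|y(0)|\le C\ell_j^2,\qquad
|F(r)|\le C\ell_j^2e^{2r}\le C\quad\text{on }[0,w_j].
\]
Exchanging the two ends gives $|y(D)|\le C$, and $|F|\le C$ on $[D-w_m,D]$. The
middle part of the seam lies in $M_0$, and there each of the three terms of $F$ is
bounded by $C$, using \eqref{A2}. Now multiply $y''-y=-F$ by $\sinh(D-r)$ and
integrate by parts:
\[
y'(0)=\frac{y(D)}{\sinh D}-y(0)\coth D+\int_0^D\frac{\sinh(D-r)}{\sinh D}F(r)\,dr .
\]
We have $\sinh D\ge\sinh w_j\ge c/\ell_j$ and $\coth D\le C$, and the kernel is at
most $e^{-r}$. Therefore
\[
|y'(0)|\le C\ell_j+C\ell_j^2\int_0^{w_j}e^r\,dr+C\int_{w_j}^\infty e^{-r}\,dr
\le C\ell_j .
\]
As $u(0)=v'(0)=y'(0)-\frac\pi2A_j-A_mV'(D)$ and $|A_mV'(D)|\le C\ell_j^2$, this
proves \eqref{eq:foot}.

\emph{Step 3: the twist.} Let $u^\pm$ be the functions $u$ of the seams
$\Gamma^\pm$, and let $T$ again be the unit tangent of $\sigma^j$. The normal of
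$\Gamma^\pm$ at $p^\pm$ is $\pm T$, so the first variation of length gives
\[
\dot\tau_j=u^+(0)+u^-(0)+\frac12\int_{p^-}^{p^+}h(T,T).
\]
By \eqref{eq:decay} and \eqref{eq:dl}, we have
$\frac12h(T,T)=\dot\ell_j/\ell_j+O(\ell_j^2)$ along $\sigma^j$, so the last term
equals $\tau_j\dot\ell_j/\ell_j+O(\ell_j^3)$. From \eqref{eq:defpsi} and
\eqref{eq:foot} we conclude that
\[
\dot\psi_j=\frac{2\pi}{\ell_j}\Big(\dot\tau_j-\tau_j\frac{\dot\ell_j}{\ell_j}\Big)
=-\frac{2\pi^2}{\ell_j}A_j+O(1)
=-\frac{4\pi^4}{\ell_j^3}\Ima b_0^j(\Phi)+O(1).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:Om} on the basis dual to
$\partial\ell_j$}\label{sec:Om}

Let $G$ be the Gram matrix with entries
$G_{jk}=\langle E^j,E^k\rangle=\langle E^j,e_k\rangle$.

\begin{lemma}\label{lem:gram}
The matrix $G$ is real and symmetric, and $cI\le G\le I$. Writing $G^{jk}$ for the
entries of $G^{-1}$, we have for all $j,k$
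\[
\norm{E^j}_*\le C\nu_j,\qquad
|G_{jk}-\delta_{jk}|+|G^{jk}-\delta_{jk}|\le C\nu_j\nu_k .
\]
\end{lemma}

\begin{proof}
Since $d\ell_k(\Rea\Psi^j)=0$, formulas \eqref{eq:b0}, \eqref{eq:dl} and
\eqref{eq:Psi} show that $G_{jk}$ is real. Also $G\le I$, because $P$ is an
orthogonal projection and the $e_j$ are orthonormal.

By \eqref{A3} we have $4\pi^4\ell_k^{-3}=(8\pi\nu_k^2)^{-1}+O(1)$. In view of
\eqref{eq:b0} and $|b_0^k(\Phi)|\le C\norm\Phi_*$, Proposition~\ref{prop:twist}
therefore says that
\[
\big|8\pi\nu_k\,d\psi_k(\Rea\Phi)+\Ima\langle\Phi,e_k\rangle\big|
\le C\nu_k\norm\Phi_* .
\]
For $x\in\R^n$ put $Q=\sum_jx_jE^j$, and apply this to
$\Phi=-\ii Q=\sum_jx_j\Psi^j/(8\pi\nu_j)$. The result is
\begin{equation}\label{eq:key}
|x_k-(Gx)_k|\le C\nu_k\norm Q_* .
\end{equation}
As $|(Gx)_k|=|\langle Q,e_k\rangle|\le\norm Q$ and $\norm Q_*\le C\norm Q$, we
get $|x|^2\le C\norm Q^2=C\,x\cdot Gx$. Thus $G\ge cI$.

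For $Q=E^j$, estimate \eqref{eq:key} reads
$|\delta_{jk}-G_{jk}|\le C\nu_k\norm{E^j}_*$. In particular
$\norm{E^j-e_j}^2=1-G_{jj}\le C\nu_j\norm{E^j}_*$, so that \eqref{eq:mean} gives
\[
\norm{E^j}_*\le C\big(\nu_j\norm{E^j}_*\big)^{1/2}+C\nu_j .
\]
Hence $\norm{E^j}_*\le C\nu_j$, and $R=I-G$ satisfies $|R_{jk}|\le C\nu_j\nu_k$.
The bound for the inverse now follows from $G^{-1}=I+R+RG^{-1}R$ and
$|G^{jk}|\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Om}]
By Lemma~\ref{lem:gram} the $E^j$ form a basis of $\Hol$. The element
$\sum_kG^{jk}E^k$ has inner product $\delta_{jm}$ with $e_m$, and its squared norm
is $G^{jj}$. So \eqref{eq:b0} and \eqref{eq:dl} give
\begin{equation}\label{eq:explicit}
\Theta^j=-\frac{\ell_j}{\pi^2\nu_j}\sum_kG^{jk}E^k,\qquad
\Omega^j=\frac1{\sqrt{G^{jj}}}\sum_kG^{jk}E^k,\qquad
E^j=\sum_kG_{jk}\sqrt{G^{kk}}\,\Omega^k .
\end{equation}
Consequently
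\[
b_0^k(\Omega^j)\norm{dz^2}_{L^2(\Col_k)}=\frac{\delta_{jk}}{\sqrt{G^{jj}}},\qquad
\langle\Omega^j,\Omega^k\rangle=\frac{G^{jk}}{\sqrt{G^{jj}G^{kk}}}.
\]
Since $1\le G^{jj}\le1+C\nu_j^2$ and $|G^{jk}|\le C\nu_j\nu_k$ for $k\ne j$, this
proves \eqref{Om2} and \eqref{Om3}. Lemma~\ref{lem:gram} also gives
$\sum_k|G^{jk}|\norm{E^k}_*\le C\nu_j$, that is,
\begin{equation}\label{eq:star}
\norm{\Omega^j}_*\le C\nu_j,\qquad\norm{\Theta^j}_*\le C\ell_j .
\end{equation}
As $b_0^k(\Omega^j)=0$ for $k\ne j$ and $\rho\le C$, estimate \eqref{Om1} follows
by applying \eqref{eq:decay} on every collar.
\end{proof}

Since $|dz^2|\le8\pi^2\ell_j^{-2}$ on $\Col_j$, estimates \eqref{Om1} and
\eqref{Om2} also imply
\begin{equation}\label{eq:sup}
\norm{\Omega^j}_{L^\infty(M)}\le C\ell_j^{-1/2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:Psi} on the twist directions}

By \eqref{eq:Psi} we have $\norm{\Psi^j}=8\pi\nu_j\sqrt{G_{jj}}$, which differs
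from $8\pi\nu_j$ by at most $C\nu_j^3\le C\ell_j^{9/2}$. By \eqref{eq:explicit},
$\Psi^j/\norm{\Psi^j}=-\ii E^j/\sqrt{G_{jj}}$ has the asserted form, with
\[
a_j=\sqrt{G_{jj}G^{jj}},\qquad \tilde c_k^j=-G_{jk}\sqrt{G^{kk}/G_{jj}} .
\]
Lemma~\ref{lem:gram} gives $|1-a_j|\le C\nu_j^2$ and
$|\tilde c_k^j|\le C\nu_j\nu_k$. The $L^\infty$ bound follows from these estimates
and \eqref{eq:sup}.\qed

\subsection{Proof of Theorem \ref{thm:La} on the length directions}\label{sec:La}

The tensor $\frac12\Rea\Theta^j$ changes the lengths exactly as $\Rea\Lambda^j$
does, because $d\ell_k(\Rea\Phi)=2\Rea\partial\ell_k(\Phi)$. We obtain $\Lambda^j$
by undoing its twists:
\[
\Lambda^j=\tfrac12\Theta^j-\sum_mt_m\Psi^m,\qquad
t_m=d\psi_m\big(\tfrac12\Rea\Theta^j\big)\in\R .
\]
All coefficients $b_0^m(\Theta^j)$ are real by \eqref{eq:dl}. Hence
Proposition~\ref{prop:twist} and \eqref{eq:star} give
$|t_m|\le C\norm{\Theta^j}_*\le C\ell_j$. By \eqref{eq:Psi} and
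\eqref{eq:explicit}, $\Lambda^j$ has the asserted form, with the real coefficients
\[
c_k^j=8\pi\sqrt{G^{kk}}\sum_mt_m\nu_mG_{mk}.
\]
Lemma~\ref{lem:gram} gives $\sum_m\nu_m|G_{mk}|\le C\nu_k$, so
$|c_k^j|\le C\ell_j\ell_k^{3/2}$. The $L^\infty$ bound again follows from
\eqref{eq:sup}.\qed

\appendix
\section{The collar lemma}

We use the collar lemma of Keen and Randol in the following form, see
\cite[Theorems~4.1.1 and~4.1.6]{Buser}.

\begin{lemma}\label{lem:collar}
Let $\sigma$ be a simple closed geodesic of length $\ell$ on a closed oriented
hyperbolic surface, and define $w>0$ by $\sinh w\,\sinh\frac\ell2=1$. The closure
of the collar $\Col=\{\dist(\cdot,\sigma)<w\}$ is isometric, preserving
orientation, to $[-X,X]\times\R/2\pi\mathbb Z$ with the metric
$\rho^2(ds^2+d\theta^2)$, where
\[
\rho(s)=\frac{\ell}{2\pi\cos(\ell s/2\pi)},\qquad
X=\frac{2\pi}\ell\Big(\frac\pi2-\arctan\sinh\frac\ell2\Big).
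\]
Disjoint geodesics have disjoint collars. If $\eta<\arsinh1$, then every point of
injectivity radius less than $\eta$ lies in the collar of a simple closed geodesic
of length less than $2\eta$.
\end{lemma}

Direct computation gives
\begin{equation}\label{A1}
\rho=\frac\ell{2\pi}\cosh r,\qquad\text{where }r=\dist(\cdot,\sigma),
\end{equation}
and, for $\ell\le\bar L$,
\begin{equation}\label{A2}
\rho\le\rho(X)=\frac{\ell}{2\pi\tanh(\ell/2)}\in\Big[\frac1\pi,C\Big],
\qquad c\ell\le e^{-w}\le C\ell .
\end{equation}
Finally,
$\norm{dz^2}_{L^2(\Col)}^2=64\pi^4\ell^{-3}\int_{-\beta}^{\beta}\cos^2x\,dx$ with
$\beta=\ell X/2\pi$. Here $\beta\ge c$ and $\beta=\frac\pi2-O(\ell)$, so
\begin{equation}\label{A3}
c\ell^{-3}\le\norm{dz^2}_{L^2(\Col)}^2=32\pi^5\ell^{-3}+O(1).
\end{equation}

\end{document}
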